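\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[letterpaper,text={6.5in,9in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\br}{{\boldsymbol\rho}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
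\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Fully Localized 3D Patterns Emerging from a Turing Instability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theory of localized patterns that emerge from a Turing instability in three-dimensional reaction-diffusion systems has been confined to radial solutions. We show that near a generic Turing point the steady problem on $\R^3$ reduces, with no Galerkin truncation, to a small perturbation of one quadratic equation on the unit sphere, and we construct nondegenerate solutions of that equation. It follows that, for every finite group $G\subset O(3)$, infinitely many branches of exponentially localized solutions with symmetry group exactly $G$ bifurcate from the trivial state of the Swift--Hohenberg equation. The same holds for general reaction-diffusion systems, and no variational structure is needed when $G$ contains rotations about two different axes. This covers tetrahedral, octahedral, and icosahedral patterns. We also locate the first symmetry-breaking bifurcation of the spherical Swift--Hohenberg spot, which occurs in angular degree six and produces localized icosahedral and octahedral states.
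\end{abstract}

\tableofcontents

\section{Introduction}

Turing showed that reaction and diffusion together can break up a uniform state into a pattern with a preferred wavelength \cite{Turing}. Close to such an instability one also finds patterns that occupy a bounded region and leave the rest of the medium at rest. In three dimensions these can be far from spherical, as is shown by the localized quasicrystals computed in \cite{Subramanian}. The review of Bramburger, Hill, and Lloyd \cite{BHL} records that no existence proof was available for fully localized 3D patterns that depend on the angles \cite[\S6.3]{BHL}. It also asks for a reduction that avoids matching a core to a far field \cite[\S7, Problem~3]{BHL}. In this paper we provide such a reduction in three dimensions and use it to prove that these patterns exist.

{\bf The equations.}
We study steady states of reaction-diffusion (RD) systems $\bu_t=\mathbf{D}\Delta\bu+\mathbf{f}(\bu,\mu)$, with $\bu\in\R^n$ and $\mathbf f(0,\mu)=0$. After multiplication by $\mathbf D^{-1}$ they satisfy
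\begin{equation}\label{RD}
0=\Delta\bu+\bM(\mu)\bu+\bN(\bu,\mu),\qquad x\in\R^3,
\end{equation}
where $\bN=\cO(|\bu|^2)$. Our main example is the steady Swift--Hohenberg equation (SHE)
\begin{equation}\label{SHE}
0=-(1+\Delta)^2u-\mu u+\nu u^2-u^3,\qquad x\in\R^3.
\end{equation}

{\bf Earlier work.}
Scheel's radial spatial dynamics \cite{Scheel} allowed Lloyd and Sandstede \cite{LS} to construct planar spots and rings near $\mu=0$. McCalla and Sandstede \cite{MS} obtained spherical spots of \eqref{SHE}, and Hill \cite{Hill} has since treated radial patterns of two-component systems in general dimension, including 3D rings. For non-radial planar patterns, Hill, Bramburger, and Lloyd \cite{HBL} showed that each nondegenerate solution of a quadratic matching equation yields a localized solution of a finite Galerkin truncation; see also \cite[Theorem~5.1]{BHL}. Exact non-radial planar solutions have been obtained with computer assistance, at given parameter values \cite{CLN,BC,Blanco} and along a compact branch \cite{XWX}. The closest non-radial result in 3D that we know of is that of Lenzmann and Weth \cite{LW}. They proved that ground states of $(1+\Delta)^2u+\mu u=|u|^{p-2}u$ are not radial when $2<p<4$ and $\mu$ is small. Their argument is variational, and their range of $p$ contains no smooth nonlinearity.

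{\bf New results.}
Theorem~\ref{thm:match} is a 3D counterpart of the matching theorem of \cite{HBL} that holds for the full PDE. Theorem~\ref{thm:main}, our main result, uses it to produce infinitely many bifurcating branches with a prescribed finite symmetry group. Theorem~\ref{thm:ico} finds icosahedral and octahedral patterns branching off the spherical spot. None of the proofs uses a computer.

Several of our ideas have precedents. The reduction is a nonlinear analogue of the weak-coupling theory for operators whose symbol vanishes on a sphere \cite{HS}. The cubic form behind our matching equation is the one in Alexander and McTague's theory of freezing \cite{AM}. We solve the matching equation by a Lyapunov--Schmidt argument of the type that goes back to Floer and Weinstein \cite{FW}.

{\bf What is left out?}
We prove existence and make no claims about stability. The parameter interval on which a branch is constructed depends on the branch. The method relies on a smoothing effect that is absent in the plane, so it does not remove the truncation in \cite{HBL}.

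{\bf Outline.}
Section~\ref{sec:results} states the results. Section~\ref{sec:reduction} reduces \eqref{RD} to the sphere, and Section~\ref{sec:clusters} solves the reduced equation. Section~\ref{sec:ico} treats symmetry breaking of the spot, and Section~\ref{sec:conclusion} lists open problems.

\section{Emergence of Localized 3D Patterns}\label{sec:results}

We give our assumptions in \S\ref{ss:turing} and introduce the matching equation in \S\ref{ss:matching}. The patterns that it produces are described in \S\ref{ss:patterns}.

\subsection{Turing Instabilities}\label{ss:turing}

Let $\bM$ and $\bN$ be real analytic near the origin, and let $\bN_2(\bu,\bu)$ be the quadratic part of $\bN(\bu,0)$. We assume a generic Turing instability, with critical wavenumber scaled to one.

\begin{hyp}\label{hyp}
The only eigenvalue of $\bM(0)$ in $[0,\infty)$ is $1$, and it is algebraically double and geometrically simple. Choose vectors with
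\[
\bM(0)\bv_0=\bv_0,\qquad \bM(0)\bv_1=\bv_1+\bv_0,\qquad \bM(0)^T\bv^*=\bv^*,\qquad \bv^*\cdot\bv_1=1.
\]
Then $\nu:=\bv^*\cdot\bN_2(\bv_0,\bv_0)\neq0$ and $\bv^*\cdot\bM'(0)\bv_0\ne0$. We scale $\mu$ so that the latter number is $-1$.
\end{hyp}

We call \eqref{RD} \emph{variational} if $\bS(\bM\bu+\bN)$ is a gradient in $\bu$ for some constant, invertible, symmetric matrix $\bS$. The SHE takes the form \eqref{RD} with $\bu=(u,-(1+\Delta)u)$ and
\[
\bM=\begin{pmatrix}1&1\\-\mu&1\end{pmatrix},\qquad \bN=(\nu u_1^2-u_1^3)\bv_1,\qquad \bv_0=\begin{pmatrix}1\\0\end{pmatrix},\qquad \bv_1=\bv^*=\begin{pmatrix}0\\1\end{pmatrix}.
\]
It satisfies Hypothesis~\ref{hyp} for all $\nu\neq0$, and it is variational, with $\bS$ exchanging the two components.

A closed group $G\subset O(3)$ is \emph{admissible} if it contains rotations about two different axes, or if \eqref{RD} is variational. A \emph{branch with profile $V$} is a family of smooth solutions $\bu_\mu$ of \eqref{RD}, defined for $\mu$ in some interval $(0,\mu_0)$ and continuous in $\mu$ in the uniform norm, such that
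\begin{equation}\label{branch}
|\bu_\mu(x)|\le C_\mu e^{-\sqrt\mu|x|/3},\qquad
\bu_\mu(x)=\frac{4\sqrt\mu}{\pi\nu}\big(V(x)\bv_0+o(1)\big)
\end{equation}
uniformly on $\R^3$ as $\mu\to0^+$.

\subsection{The Matching Equation}\label{ss:matching}

Let $\mathrm d\omega$ be the uniform probability measure on $S^2$, and set
\[
\cE f(x)=\int_{S^2}e^{i\omega\cdot x}f(\omega)\dd\omega .
\]
We call $f$ \emph{real} if $f(-\omega)=\overline{f(\omega)}$, so that $\cE f$ is real-valued. For $\omega\in S^2$, the pairs of unit vectors with $\omega_1+\omega_2=\omega$ form a circle. Let $Q(f,g)(\omega)$ be the mean of $f(\omega_1)g(\omega_2)$ over this circle. The matching equation is
\begin{equation}\label{match}
f=Q(f,f).
\end{equation}
It is invariant under $O(3)$ and under multiplication by $e_x(\omega):=e^{-i\omega\cdot x}$, which translates $\cE f$ by $x$. Let $\Omega_1,\Omega_2,\Omega_3$ be the generators of rotations. A smooth solution $f$ is \emph{nondegenerate} if the kernel of $I-2Q(f,\cdot)$ is spanned by the infinitesimal motions $i(b\cdot\omega)f$, $b\in\R^3$, and $\Omega_af$.

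\begin{thm}[Matching]\label{thm:match}
Assume Hypothesis~\ref{hyp}. Fix a real nondegenerate solution $f$ of \eqref{match} that is invariant under an admissible group $G$. Then \eqref{RD} has a branch of $G$-invariant solutions with profile $\cE f$.
\end{thm}

The solution $f=1$ has profile $j_0(|x|)=\sin|x|/|x|$ and recovers Spot A of \cite{MS,Hill}. In the plane the analogue of \eqref{match} is $f(\theta)=f(\theta+\frac\pi3)f(\theta-\frac\pi3)$, whose Fourier truncations are, up to sign conventions, the matching equations of \cite{HBL}. The planar equation involves no averaging. In 3D the average over a circle makes $Q(f,\cdot)$ compact, and this is why no truncation is needed.

\subsection{Non-Radial Patterns}\label{ss:patterns}

By the \emph{symmetry group} of a set or a function we mean the group of all isometries of $\R^3$ that preserve it.

\begin{thm}[Finite symmetry groups]\label{thm:main}
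Assume Hypothesis~\ref{hyp} and fix a finite admissible group $G$. Then there exist points $y_1,\dots,y_N$, numbers $R_k\to\infty$, and for each $k$ a branch of \eqref{RD} on which every solution has symmetry group exactly $G$. The profiles $V_k$ of these branches satisfy
\begin{equation}\label{profile}
\sup_{x\in\R^3}\Big|V_k(x)-\sum_{j=1}^Nj_0(|x-R_ky_j|)\Big|\to0\qquad\text{as }k\to\infty.
\end{equation}
One may take for $\{y_j\}$ any non-coplanar set with symmetry group $G$ that has no three points on a line and whose distinct distances are rationally independent.
\end{thm}

The last sentence applies to the vertices of the regular tetrahedron, octahedron, cube, and icosahedron. For the icosahedron the distances are proportional to $1,\tau,\sqrt{1+\tau^2}$, where $\tau$ is the golden ratio, and $1+\tau^2$ is not a square in $\mathbb Q(\sqrt5)$ because its norm is $5$. Hence these four polyhedra emerge in every system that satisfies Hypothesis~\ref{hyp}. For the SHE every finite group is admissible, including the trivial one. The positions $R_ky_j$ stay fixed as $\mu\to0^+$, while the decay length $\mu^{-1/2}$ diverges, so the spots on a branch are never separated on the scale of their exponential tails.

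Our last result gives non-radial patterns with a single core. Write $I_h$, $O_h$, and $D_{\infty h}$ for the symmetry groups of the icosahedron, the cube, and a finite circular cylinder.

\begin{thm}[Symmetry breaking of the spot]\label{thm:ico}
Fix $\mu>0$ sufficiently small. Then there exist $\nu_6>\nu_{\rm f}>0$, satisfying
\[
\nu_{\rm f}=\Big(\frac4{\sqrt\pi}+o(1)\Big)\mu^{1/4},\qquad
\frac{\nu_6}{\nu_{\rm f}}\to\frac{2560}{\sqrt{2353\cdot2767}}\approx1.0033\qquad\text{as }\mu\to0^+,
\]
with the following properties. Equation \eqref{SHE} has a curve of localized radial spots for $\nu\ge\nu_{\rm f}$, which folds at $\nu_{\rm f}$. The linearization about the spot has an $L^2$ null vector of angular degree $\ell\ge2$ only for $\nu=\nu_6$ and $\ell=6$. At that point three curves of exponentially localized solutions bifurcate, with symmetry groups exactly $I_h$, $O_h$, and $D_{\infty h}$.
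\end{thm}

This is a 3D analogue of the bifurcation of hexagon patches from the planar spot, which is seen numerically in \cite[Figure~2]{BHL}. That the fold lies at $\nu=\cO(\mu^{1/4})$ is known from \cite{Hill}.

\section{Reduction to the Sphere}\label{sec:reduction}

We collect properties of $Q$ in \S\ref{ss:circle}, carry out the reduction in \S\ref{ss:exact}, and prove Theorem~\ref{thm:match} in \S\ref{ss:persist}. All function spaces are complex. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(S^2)$ and put $\cH=W^{1,4}(S^2)$, which embeds compactly in $C(S^2)$.

\subsection{Averages over Circles}\label{ss:circle}

For $|t|<1$ let $A_tf(\omega)$ be the mean of $f$ over $\{\omega':\omega\cdot\omega'=t\}$. This is a contraction on each $L^p$. It acts on spherical harmonics of degree $\ell$ as the Legendre polynomial $P_\ell(t)$, and Bernstein's inequality \cite[Theorem~7.3.3]{Szego} states that
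\begin{equation}\label{Bern}
|P_\ell(\cos\theta)|<\big(\tfrac\pi2\,\ell\sin\theta\big)^{-1/2}.
\end{equation}
Hence $A_t$ is compact on $L^2$ and norm-continuous in $t$. Interpolation with $L^\infty$ gives both properties on $L^4$. We write $A=A_{1/2}=Q(1,\cdot)$. Since $P_2(\frac12)=-\frac18$, and \eqref{Bern} gives $|P_\ell(\frac12)|<\frac12$ for $\ell\geq3$,
\begin{equation}\label{kerA}
\ker(I-2A)\text{ consists of the harmonics of degree one.}
\end{equation}
If $\br=(\rho,\rho_1,\rho_2)$ satisfies the strict triangle inequalities, let $Q_\br(f,g)(\omega)$ be the mean of $f(\omega_1)g(\omega_2)$ over the pairs with $\rho_1\omega_1+\rho_2\omega_2=\rho\omega$. Thus $Q=Q_{1,1,1}$.

\begin{lem}\label{lem:Q}
\emph{(i)} The bilinear maps $Q_\br:\cH\times\cH\to\cH$ are uniformly bounded and norm-continuous in $\br$.

\emph{(ii)} $Q:L^4\times L^4\to L^4$ is bounded. The operator $Q(g,\cdot)$ is compact on $L^4$ if $g\in L^4$, and on $\cH$ if $g$ is smooth.

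\emph{(iii)} Every solution $f\in L^4$ of \eqref{match} is smooth.
\end{lem}

\begin{proof}
(i) We have $|Q_\br(f,g)|\le\|g\|_\infty A_t|f|$, where $t=\omega\cdot\omega_1$ depends only on $\br$, and similarly with $f$ and $g$ exchanged. Equivariance gives
\begin{equation}\label{Leibniz}
\Omega_aQ_\br(f,g)=Q_\br(\Omega_af,g)+Q_\br(f,\Omega_ag),
\end{equation}
and the uniform bound follows. If $g$ is a polynomial, substitute $\omega_2=(\rho\omega-\rho_1\omega_1)/\rho_2$. This writes $Q_\br(f,g)$ as a finite sum of terms $c(\br)\,p\,A_t(qf)$, with $c$ continuous and $p,q$ monomials. So $Q_\br(\cdot,g)$ is compact on $L^4$ and norm-continuous in $\br$. By approximation, the continuity holds uniformly for $g$ in a compact subset of $C(S^2)$, and thus for $\|g\|_\cH\le1$. The same is true in the other argument, and \eqref{Leibniz} completes the proof.

(ii) By \eqref{Bern}, $A$ maps $L^2$ into $H^{1/2}(S^2)\subset L^4$. The bound now follows from $|Q(f,g)|^2\le A|f|^2\,A|g|^2$. Compactness on $L^4$ follows by approximating $g$ with polynomials, and compactness on $\cH$ follows from \eqref{Leibniz}.

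(iii) Let $S$ be the heat semigroup on $S^2$ at a small positive time. By compactness we may assume that $(I-S)Q(f,\cdot)$ has norm less than $\frac12$ on $L^4$. Then $\Theta(g)=g-(I-S)Q(g,g)$ is a local diffeomorphism of $L^4$ at $f$. For a rotation $\gamma$ we have $\Theta(f\circ\gamma)=(Sf)\circ\gamma$, which is smooth in $\gamma$. Hence $\gamma\mapsto f\circ\gamma\in L^4$ is smooth near the identity, and all derivatives of $f$ lie in $L^4$.
\end{proof}

Regularity results like (iii) for related convolution equations are proved in \cite{OQ}.

\subsection{An Exact Reduction}\label{ss:exact}

Let $\cA$ be the space of functions
\[
U(x)=\int_0^\infty\!\!\int_{S^2}e^{i\rho\omega\cdot x}\,\widetilde U(\rho,\omega)\dd\omega\,\rho\dd\rho,\qquad
\|U\|_\cA:=\int_0^\infty(1+\rho)\|\widetilde U(\rho)\|_\cH\dd\rho<\infty .
\]
It embeds in the continuous functions that vanish at infinity. Take $\omega_1,\omega_2$ independent and uniform on $S^2$. The length $\rho$ of $\rho_1\omega_1+\rho_2\omega_2$ then has density $\rho/(2\rho_1\rho_2)$, its direction is uniform, and the pair is uniform on a circle once the sum is given. Therefore
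\begin{equation}\label{product}
\widetilde{UV}(\rho)=\frac12\iint_{|\rho_1-\rho_2|<\rho<\rho_1+\rho_2}Q_\br\big(\widetilde U(\rho_1),\widetilde V(\rho_2)\big)\dd\rho_1\dd\rho_2 .
\end{equation}
The integral of $1+\rho$ from $|\rho_1-\rho_2|$ to $\rho_1+\rho_2$ is at most $2(1+\rho_1)(1+\rho_2)$. Lemma~\ref{lem:Q}(i) thus gives
\begin{equation}\label{algebra}
\|UV\|_\cA+\sup_\rho\|\widetilde{UV}(\rho)\|_\cH\le C\|U\|_\cA\|V\|_\cA .
\end{equation}
The second term is the important one: a product has a bounded density even when both factors concentrate at $\rho=1$.

Set $\mu=\eps^2$ and $\bu=\alpha\bU$, with $\alpha=4\eps/(\pi\nu)$. Then \eqref{RD} becomes
\begin{equation}\label{scaled}
\bU=\cG_\eps\bN_\eps(\bU),\qquad \cG_\eps=\frac{4\eps}\pi\big(-\Delta-\bM(\eps^2)\big)^{-1},\qquad \bN_\eps(\bU)=\frac{\bN(\alpha\bU,\eps^2)}{\nu\alpha^2}.
\end{equation}
We treat two cases together. For a fixed system, $\bN_\eps=\nu^{-1}\bN_2+\cO(\eps)$ and we put $\beta=0$. For the SHE with variable $\nu$,
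\begin{equation}\label{beta}
\bN_\eps=(U_1^2-\beta U_1^3)\bv_1,\qquad \beta=\frac{4\sqrt\mu}{\pi\nu^2},
\end{equation}
and we regard $\beta$ as an independent complex parameter with $|\beta|<3$. Define
\[
\cC(f,g,h)=\frac12\int_0^2Q_{1,s,1}\big(Q_{s,1,1}(f,g),h\big)\dd s,\qquad \cM(f)=Q(f,f)-\beta\,\cC(f,f,f).
\]
The map $\cC$ is a multiple of the convolution $f\mathrm d\omega*g\mathrm d\omega*h\mathrm d\omega$ restricted to $S^2$, so it is symmetric.

By Hypothesis~\ref{hyp}, the restriction of $\bM(\mu)$ to its critical spectral subspace has matrix
\[
\begin{pmatrix}1+\cO(\mu)&1+\cO(\mu)\\-\mu+\cO(\mu^2)&1+\cO(\mu)\end{pmatrix}
\]
in a basis that continues $\bv_0,\bv_1$. Its eigenvalues are $\kappa=1+i\eps+\cO(\eps^2)$ and $\bar\kappa$. For $\rho$ near $1$ the symbol of $\cG_\eps$ is therefore
\[
\mathbf g_\eps(\rho)=k_\eps(\rho)\big(\bv_0\bv^{*T}+\cO(|\rho-1|+\eps^2)\big),\qquad k_\eps(\rho)=\frac{4\eps}{\pi|\rho^2-\kappa|^2}.
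\]
With $I_\eps=(1-\eps^{1/3},1+\eps^{1/3})$ we obtain
\begin{equation}\label{symbol}
\int_{I_\eps}k_\eps\dd\rho\to2,\qquad \int_{I_\eps}|\mathbf g_\eps-k_\eps\bv_0\bv^{*T}|\dd\rho\to0,\qquad \sup_{\rho\notin I_\eps}|\mathbf g_\eps|=\cO(\eps^{1/3}).
\end{equation}
Fix a real $\phi\in C_c^\infty(0,\infty)$ equal to $1$ near $\rho=1$. Define $\Psi f$ by $\widetilde{\Psi f}(\rho)=\frac12\phi(\rho)f$, and put $\cE_\eps f=\cG_\eps(\bv_1\Psi f)$. Explicitly,
\[
\cE_\eps f(x)=\frac12\int_0^\infty\mathbf g_\eps(\rho)\bv_1\,\phi(\rho)\,\cE f(\rho x)\,\rho\dd\rho .
\]
Since $\cE f$ is continuous and vanishes at infinity, \eqref{symbol} shows that $\cE_\eps f\to\bv_0\cE f$ in $L^\infty(\R^3)$. The convergence is uniform for $f$ in bounded subsets of $\cH$, because these are precompact in $C(S^2)$.

\begin{prop}[Reduction]\label{prop:red}
Fix $K>0$. For small $\eps>0$ there exist maps $\bU_\eps$ and $\cM_\eps$ from $\{\|f\|_\cH<K\}$ into $\cA^n$ and $\cH$, respectively, such that
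\begin{equation}\label{identity}
\bU_\eps(f)-\cG_\eps\bN_\eps(\bU_\eps(f))=\cE_\eps\big(f-\cM_\eps(f)\big).
\end{equation}
They are holomorphic in $(f,\beta)$, continuous in $\eps$, $O(3)$-equivariant, and real for real $(f,\beta)$. As $\eps\to0$, uniformly in $(f,\beta)$,
\[
\cM_\eps(f)\to\cM(f)\ \text{ in }\cH,\qquad \bU_\eps(f)\to\bv_0\cE f\ \text{ in }L^\infty(\R^3).
\]
Conversely, given $K'$, if $K$ is large and $\eps$ is small, every solution of \eqref{scaled} with $\|\bU\|_\cA\le K'$ equals $\bU_\eps(f)$ for exactly one fixed point $f$ of $\cM_\eps$.
\end{prop}

\begin{proof}
Let $\chi$ restrict $\widetilde\bU$ to $\rho\in I_\eps$, and define
\[
\|\bU\|_\eps=\|\chi\bU\|_\cA+\eps^{-1/6}\|(1-\chi)\bU\|_\cA,\qquad \cI\bU=\int_{I_\eps}\widetilde\bU(\rho)\dd\rho\in\cH^n.
\]
Write $\nu^{-1}\bv^*\cdot\bN_2(\bU,\bU)=\sum b_{pq}U_pU_q$. For $\mathbf F\in\cH^n$ put $\cB(\mathbf F)=\sum b_{pq}Q(F_p,F_q)-\beta\,\cC(F_1,F_1,F_1)$, so that $\cB(\bv_0f)=\cM(f)$. We claim that
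\[
\cR_\eps(\bU):=\cG_\eps\big[\bN_\eps(\bU)-\bv_1\Psi\cB(\cI\bU)\big]
\]
satisfies $\|\cR_\eps(\bU)\|_\eps\to0$, uniformly on $\|\cdot\|_\eps$-balls of any fixed radius.

By \eqref{algebra} and analyticity, the bracket is bounded in $\cA^n$ and has a bounded density. The part of $\cR_\eps$ outside $I_\eps$ thus contributes $\cO(\eps^{1/3-1/6})$, by \eqref{symbol}. Now let $\rho\in I_\eps$. By \eqref{algebra}, dropping the $\cO(\eps)$ terms of $\bN_\eps$ and replacing $\bU$ by $\chi\bU$ changes the density of $\bN_\eps(\bU)$ by $\cO(\eps^{1/6})$. In the quadratic terms all three radii in \eqref{product} then tend to $1$, so Lemma~\ref{lem:Q}(i) applies. For the cubic term we use \eqref{product} twice, with dominated convergence in the intermediate radius $s$. The result is
\[
\sup_{\rho\in I_\eps}\big\|\bv^*\cdot\widetilde{\bN_\eps(\bU)}(\rho)-\tfrac12\cB(\cI\bU)\big\|_\cH\to0 .
\]
Since $\bv^*\cdot\bv_1=1$, the first two limits in \eqref{symbol} prove the claim.

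The map $\cR_\eps$ is holomorphic, so by Cauchy's estimate its Lipschitz constant on such balls also tends to zero. Moreover $\|\cE_\eps f\|_\eps\le C\|f\|_\cH$. The contraction principle gives a solution $\bU_\eps(f)=\cE_\eps f+o(1)$ of
\begin{equation}\label{aux}
\bU=\cE_\eps f+\cR_\eps(\bU),
\end{equation}
which is unique in any fixed large ball once $\eps$ is small. Put $\cM_\eps(f)=\cB(\cI\bU_\eps(f))$. Then \eqref{identity} holds, and $\cM_\eps\to\cM$ because $\cI\cE_\eps f\to\bv_0f$ by \eqref{symbol}. Holomorphy, equivariance, and reality pass to the fixed point. So does continuity in $\eps>0$: for fixed $\bU$, both $\|\bU\|_\eps$ and the right side of \eqref{aux} are continuous in $\eps$, and the norms are locally uniformly equivalent.

Finally, a solution of \eqref{scaled} with $\|\bU\|_\cA\le K'$ has $\|\bU\|_\eps\le K'+o(1)$ by \eqref{symbol}. It solves \eqref{aux} with $f=\cB(\cI\bU)$, which is bounded in terms of $K'$. Hence $\bU=\bU_\eps(f)$ and $f=\cM_\eps(f)$. The formula $f=\cB(\cI\bU)$ also gives uniqueness.
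\end{proof}

Every real solution $\bU\in\cA^n$ of \eqref{scaled} is smooth by elliptic regularity, and it decays as in \eqref{branch}. Indeed, the kernel of $\cG_\eps$ is a multiple of $|x|^{-1}\exp(-|x|\sqrt{-\bM})$, and the eigenvalues of $\sqrt{-\bM}$ have real part at least $\eps/2-\cO(\eps^2)$. Let $w_m=\min(e^{\eps|x|/3},m)$, so that $w_m(x)\le e^{\eps|x-y|/3}w_m(y)$. As $\bU$ vanishes at infinity,
\[
\|w_m\bU\|_{L^\infty}\le C_\eps\big\|w_m|\bU|^2\big\|_{L^\infty}\le\tfrac12\|w_m\bU\|_{L^\infty}+C',
\]
with $C'$ independent of $m$. Letting $m\to\infty$ gives the decay.

\subsection{Persistence of Nondegenerate Solutions}\label{ss:persist}

\begin{proof}[Proof of Theorem~\ref{thm:match}]
Call the given solution $f_*$, and work with real functions. Let $\cT$ be the span of its infinitesimal motions. By Lemma~\ref{lem:Q}(ii), $L=I-2Q(f_*,\cdot)$ is Fredholm of index zero on $\cH$. It is symmetric in $L^2$ (see \eqref{T} below) and has kernel $\cT$, so it is invertible on $\cT^\perp$. Proposition~\ref{prop:red} and Cauchy's estimate give $\cM_\eps\to\cM$ in $C^1$ near $f_*$. Hence, for small $\eps$, there is a locally unique pair $(f_\eps,\psi_\eps)$ with
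\[
f_\eps-\cM_\eps(f_\eps)=\psi_\eps\in\cT,\qquad f_\eps-f_*\in\cT^\perp .
\]
It is continuous in $\eps$, it is $G$-invariant by uniqueness, and $f_\eps\to f_*$. By \eqref{identity}, it remains to prove that $\psi_\eps=0$.

The space $\cT$ is an equivariant image of the space of vector fields $\xi=(b+b'\times x)\cdot\nabla$. If $G$ contains rotations about two axes, no such field other than zero is $G$-invariant. Averaging over $G$ then gives $\psi_\eps=0$.

In the variational case we use Noether's identity, a standard device that also appears in \cite{Blanco}. By \eqref{identity}, $\bU=\bU_\eps(f_\eps)$ satisfies
\begin{equation}\label{forced}
\frac{\pi}{4\eps}(-\Delta-\bM)\bU-\bN_\eps(\bU)=\bv_1\Psi\psi_\eps .
\end{equation}
By \eqref{algebra} the density of $\bN_\eps(\bU)$ lies in $L^2(\mathrm d\rho;\cH^n)$, so Plancherel's theorem gives $\bU,\Omega_a\bU\in H^2(\R^3)$. After multiplication by $\bS$, the left side of \eqref{forced} is the gradient of a Euclidean-invariant functional, and is therefore orthogonal to each $\xi\bU$. Since $\Psi\psi_\eps$ is a Schwartz function, integration by parts yields
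\[
\int_{\R^3}(\xi\Psi\psi_\eps)\,(\bS\bv_1\cdot\bU)\dd x=0\qquad\text{for all }\xi.
\]
Suppose that $\psi_\eps\ne0$ along a sequence $\eps\to0$. We may assume that $\psi_\eps/\|\psi_\eps\|_2\to\psi$ in $\cT$. Choose $\xi$ with $\xi\cE f_*=\cE\psi$. Since $\bU\to\bv_0\cE f_*$ uniformly,
\[
0=(\bS\bv_1\cdot\bv_0)\int_{\R^3}\Psi\psi\;\cE\psi\dd x=\pi^2(\bv_1\cdot\bS\bv_0)\|\psi\|_2^2 .
\]
But $\bS\bM(0)$ is symmetric, so $\bM(0)^T\bS\bv_0=\bS\bv_0$. Thus $\bS\bv_0$ is a nonzero multiple of $\bv^*$ and $\bv_1\cdot\bS\bv_0\neq0$, a contradiction.
\end{proof}

\section{Clusters of Spots}\label{sec:clusters}

We now seek solutions of \eqref{match} near sums of the translates $e_{x_j}$. The force between two spots at distance $R$ is only of order $1/R$. The squared error of the ansatz has the same order, and so does a three-body force on equilateral triangles. We compute these terms in \S\ref{ss:interact}, solve \eqref{match} in \S\ref{ss:LS}, and construct suitable configurations in \S\ref{ss:config}.

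Let $Y=(y_1,\dots,y_N)$ be non-coplanar, with no three points on a line. For $Z=(z_1,\dots,z_N)$ put
\[
d_{ij}=|y_i-y_j|,\qquad \hat y_{ij}=(y_i-y_j)/d_{ij},\qquad p_{ij}(Z)=\hat y_{ij}\cdot(z_i-z_j).
\]
A set of pairs is \emph{rigid} if the equations $p_{ij}(Z)=0$ for these pairs force $z_j=b+b'\times y_j$ for some $b,b'\in\R^3$. We call $Y$ \emph{braced} along a sequence $R\to\infty$ if $Rd_{ij}\to\theta_{ij}\in[0,\pi]$ modulo $2\pi$, the pairs with $\sin\theta_{ij}>0$ are rigid, and
\begin{equation}\label{balance}
\sum_{j\ne i}\frac{\cos\theta_{ij}}{d_{ij}}\,\hat y_{ij}=0\qquad\text{for each }i.
\end{equation}
All limits in this section are taken along that sequence.

\begin{prop}\label{prop:cluster}
Let $Y$ be braced, with symmetry group $G\subset O(3)$. For large $R$, equation \eqref{match} has a real, nondegenerate, $G$-invariant solution $f_R$, and $\|f_R-\sum_je_{Ry_j}\|_4\to0$.
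\end{prop}

\subsection{Two- and Three-Body Interactions}\label{ss:interact}

We use the bilinear pairing $\langle f,g\rangle=\int f(\omega)g(-\omega)\dd\omega$, which is the $L^2$ product on real functions. If $k_1,k_2,k_3$ are unit vectors with sum zero, then
\begin{equation}\label{T}
T(f,g,h):=\langle Q(f,g),h\rangle=\int_{SO(3)}f(\gamma k_1)\,g(\gamma k_2)\,h(\gamma k_3)\dd\gamma
\end{equation}
is symmetric. Hence $\cF(f)=f-Q(f,f)$ is the gradient of $E(f)=\frac12\langle f,f\rangle-\frac13T(f,f,f)$.

Let $X=RY+Z$, write $e_j=e_{x_j}$, and put $f_X=\sum_je_j$. Since $Q(e_j,e_j)=e_j$, we have $\cF(f_X)=-r$, where $r=2\sum_{i<j}Q(e_i,e_j)$. Define
\begin{equation}\label{Phi}
\Phi(Z)=\sum_{i<j}\frac{\sin(\theta_{ij}+p_{ij})}{d_{ij}}+\frac2{\sqrt3}\sum_{\triangle}\frac{J_0(\sqrt{q_{ijk}})}{d_{ij}}.
\end{equation}
The second sum runs over the equilateral triangles $\{y_i,y_j,y_k\}$, $J_0$ is the Bessel function, and
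\[
q_{ijk}=\tfrac23\big[(p_{ij}-p_{jk})^2+(p_{jk}-p_{ki})^2+(p_{ki}-p_{ij})^2\big].
\]

\begin{lem}\label{lem:interact}
Uniformly for complex $|Z|\le1$,
\[
\|r\|_2=\cO(R^{-1/2}),\qquad \|r\|_4=\cO(R^{-2/5}),\qquad E(f_X)=\tfrac N6+\cO(R^{-1}).
\]
For each real $Z$ we have $R\,(\frac N6-E(f_X))\to\Phi(Z)$. Moreover $\sqrt R\,\bar e_kr\rightharpoonup0$ in $L^2$ for each $k$, and $R\|r\|_2^2$ converges to a constant $c_Y$ that does not depend on $Z$.
\end{lem}

\begin{proof}
For complex $Z$, lengths and areas are continued analytically. We use the expansion $J_0(s)=\sqrt{2/(\pi s)}\,[\cos(s-\frac\pi4)+\cO(s^{-1})]$, which is valid as $\operatorname{Re}s\to\infty$ with $\operatorname{Im}s$ bounded.

The pairs in the definition of $Q$ are $\frac12\omega\pm\frac{\sqrt3}2\eta$, with $\eta$ a unit vector orthogonal to $\omega$. Thus
\[
Q(e_i,e_j)(\omega)=e^{-i\omega\cdot(x_i+x_j)/2}\,J_0\big(\tfrac{\sqrt3}2|\omega\times(x_i-x_j)|\big).
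\]
The argument of $J_0$ is $\frac{\sqrt3}2R|\omega\times(y_i-y_j)|+\cO(1)$. Hence $|Q(e_i,e_j)|\le C(1+R|\omega\times\hat y_{ij}|)^{-1/2}$, which gives $\|r\|_2^2=\cO(R^{-1})$ and $\|r\|_4^4=\cO(R^{-2}\log R)$. For real $Z$, dominated convergence gives
\[
\sqrt R\,Q(e_i,e_j)=\sum_\pm b_{ij}^\pm\,e^{iR\varphi_{ij}^\pm}+o(1)\ \text{ in }L^2,\qquad
\varphi^\pm_{ij}=-\tfrac12\omega\cdot(y_i+y_j)\pm\tfrac{\sqrt3}2|\omega\times(y_i-y_j)|.
\]
Here $b^\pm_{ij}\in L^2$ does not depend on $R$, and $|b_{ij}^\pm|$ does not depend on $Z$.

The odd part of $\varphi_{ij}^\pm$ determines $y_i+y_j$. Its two conical singularities determine the superscript, and $y_i-y_j$ up to sign. So the difference of two distinct phases is not constant, and neither is $\varphi^\pm_{ij}+\omega\cdot y_k$. Each of these functions $\varphi$ is analytic off a finite set, so its gradient is nonzero almost everywhere and $e^{iR\varphi}\to0$ weak-$*$ in $L^\infty$. This proves the last sentence of the lemma.

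Next, $T(e_i,e_i,e_j)=\langle e_i,e_j\rangle=j_0(|x_i-x_j|)$, so
\begin{equation}\label{EfX}
\frac N6-E(f_X)=\sum_{i<j}j_0(|x_i-x_j|)+2\sum_{i<j<k}T(e_i,e_j,e_k).
\end{equation}
Since $|x_i-x_j|=Rd_{ij}+p_{ij}+o(1)$, the first sum is $\cO(R^{-1})$ and gives the first sum in \eqref{Phi}.

To compute $T(e_1,e_2,e_3)$, place the $x_j$ in the plane $\mathbb C\times\{0\}$ and let the $k_j$ be the cube roots of unity. In Euler angles, a uniform rotation followed by projection onto this plane acts on it as $v\mapsto te^{i\vartheta}v+(1-t)e^{i\vartheta'}\bar v$. Here $t\in[0,1]$, $\vartheta$, and $\vartheta'$ are independent and uniform. Then \eqref{T} gives
\begin{equation}\label{three}
T(e_1,e_2,e_3)=\int_0^1J_0(\sigma_+t)\,J_0(\sigma_-(1-t))\dd t,
\end{equation}
where $\sigma_+\ge\sigma_-$ are the moduli of $\sum x_jk_j$ and $\sum x_j\bar k_j$. In terms of the sides $l_1,l_2,l_3$ and the area $S$ of the triangle, expansion and Heron's formula give
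\[
\sigma_\pm^2=\tfrac12(l_1^2+l_2^2+l_3^2)\pm2\sqrt3\,S,\qquad \sigma_+^2\sigma_-^2=\tfrac12\sum_{a<b}(l_a^2-l_b^2)^2 .
\]
These formulas extend to complex $Z$ by analytic continuation.

If $y_1y_2y_3$ is not equilateral, then $\sigma_\pm=Rs_\pm+\cO(1)$ with $s_+>s_->0$. The integrand in \eqref{three} is at most $CR^{-1}(t(1-t))^{-1/2}$, and it oscillates with frequencies $\sigma_+\pm\sigma_-\to\infty$. So $RT$ is bounded, and for real $Z$ it tends to zero by the Riemann--Lebesgue lemma.

If the triangle is equilateral, then $\sigma_+=\sqrt3Rd_{12}+\cO(1)$ and $\sigma_-^2\to q_{123}(Z)$. The primitive $\int_0^sJ_0$ is bounded and tends to $1$ as $\operatorname{Re}s\to\infty$ in a strip. Integration by parts in \eqref{three} then gives $\sigma_+T=J_0(\sigma_-)+o(1)$. This yields the second sum in \eqref{Phi}.
\end{proof}

\subsection{Solving the Matching Equation}\label{ss:LS}

We first record that a function close to a cluster cannot have extra symmetries.

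\begin{lem}\label{lem:sym}
Let $Y$ have symmetry group $G$. If $R$ is large and a real function $V$ satisfies $\sup_x|V(x)-\sum_jj_0(|x-Ry_j|)|<\frac14$, then $V$ has at most $|G|$ symmetries.
\end{lem}

\begin{proof}
We have $V>\frac23$ on $RY$, and $V\le\frac12$ at distance more than $4N$ from $RY$. So if $x\mapsto\gamma x+Rb$ preserves $V$, then $y\mapsto\gamma y+b$ maps $Y$ to within $4N/R$ of $Y$. By compactness it lies within $o(1)$ of a unique element of the finite group $G$. For large $R$ this assignment is a homomorphism. Its kernel is, after rescaling, a subgroup of the Euclidean group contained in a small neighborhood of the identity, and so it is trivial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cluster}]
\emph{Step 1: the linear problem.} Let $\psi_1,\dots,\psi_{3N}$ be the derivatives of $f_X$ with respect to the coordinates of $X$. Each is $e_j$ times a harmonic of degree one. Differentiating $\langle e_i,e_j\rangle=j_0(|x_i-x_j|)$ shows that their Gram matrix is $\frac13I+\cO(R^{-1})$. Let $\Pi$ be the projection onto their span that is symmetric for $\langle\cdot,\cdot\rangle$, and put
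\[
L=I-2Q(f_X,\cdot)=I-2\sum_je_jAe_j^{-1},\qquad \cL=(I-\Pi)L+\Pi .
\]
We claim that at $Z=0$ the inverse of $\cL$ on $L^p$, for $p=2,4$, exists and is bounded uniformly for large $R$. Since $\cL-I$ is compact, we need only exclude a subsequence with $\|h\|_p=1$ and $\cL h\to0$.

Along such a subsequence $\Pi h=\Pi\cL h\to0$. For $j\ne k$ we have $\bar e_ke_j\to0$ weak-$*$. As $A$ is compact, \eqref{kerA} gives $L\psi_a\to0$ in $L^2$. By symmetry $\Pi Lh\to0$, and hence $Lh\to0$. Pass to a subsequence with $\bar e_jh\rightharpoonup g_j$ for all $j$, so that $A(\bar e_jh)\to Ag_j$ strongly. The weak limit of $\bar e_jLh$ is then $(I-2A)g_j$, which must vanish. Since $\Pi h\to0$, each $g_j$ is orthogonal to the harmonics of degree one, so $g_j=0$. Thus $h=Lh+2\sum e_jA(\bar e_jh)\to0$, a contradiction.

The operator $\cL$ is holomorphic and uniformly bounded for complex $|Z|\le1$. The bound on its inverse therefore persists for $|Z|<\delta$, with $\delta>0$ independent of $R$.

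\emph{Step 2: the reduced energy.} The conditions $\Pi h=0$ and $(I-\Pi)\cF(f_X+h)=0$ are equivalent to
\begin{equation}\label{heq}
\cL h=(I-\Pi)\big(r+Q(h,h)\big).
\end{equation}
By Lemmas~\ref{lem:Q}(ii) and \ref{lem:interact}, this has a unique small solution $h=h_X\in L^4$. It is holomorphic in $Z$ and real for real $Z$, and $\|h\|_4=\cO(R^{-2/5})$. The $L^2$ bound of Step 1 then gives $\|h\|_2=\cO(R^{-1/2})$. Pairing \eqref{heq} with $h$ gives $\langle Lh,h\rangle=\langle r,h\rangle+T(h,h,h)$. Hence
\[
W(Z):=R\Big(\frac N6-E(f_X+h)\Big)=R\Big(\frac N6-E(f_X)\Big)+\frac R2\langle r,h\rangle-\frac R6T(h,h,h).
\]
The last term is $\cO(R^{-1/5})$, so $W$ is bounded on $|Z|<\delta$, uniformly in $R$. For real $Z$, the weak limits in Lemma~\ref{lem:interact} and the compactness of $A$ give
\[
\cL(h-r)=-\Pi r+(I-\Pi)\big(2Q(f_X,r)+Q(h,h)\big)=o(R^{-1/2})\quad\text{in }L^2 .
\]
Thus $R\langle r,h\rangle\to c_Y$ and $W(Z)\to\Phi(Z)+c_Y/2$ for real $Z$. By Montel's theorem and the identity theorem, the convergence holds near $Z=0$ with all derivatives.

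\emph{Step 3: a critical point.} From now on $Z$ is real. Since $J_0(\sqrt q)=1-q/4+\cO(q^2)$, condition \eqref{balance} gives $\nabla\Phi(0)=0$, and
\[
\Phi''(0)[Z,Z]\le-\sum_{i<j}\frac{\sin\theta_{ij}}{d_{ij}}\,p_{ij}(Z)^2 .
\]
By rigidity this is negative definite on the orthogonal complement $\Sigma$ of the vectors $(b+b'\times y_j)_j$. So $W|_\Sigma$ has a unique critical point $Z_R$ near $0$. It is nondegenerate, and $Z_R\to0$.

Uniqueness of $h$ implies that $W$ is invariant under $G$, acting together with the induced relabeling, and under small Euclidean motions of $X$. The first invariance shows that $Z_R$ is $G$-symmetric. The second shows that $\nabla W(Z)$ is orthogonal to all vectors $(b+b'\times(y_j+z_j/R))_j$, and these complement $\Sigma$. Hence $\nabla W(Z_R)=0$, and $W''(Z_R)$ has rank at least $3N-6$.

Write $\cF(f_X+h_X)=\sum_ac_a(X)\psi_a$. Then
\begin{equation}\label{gradW}
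\partial_bW=-R\sum_a\Gamma_{ba}c_a,\qquad \Gamma_{ba}=\langle\psi_b+\partial_bh_X,\psi_a\rangle=\tfrac13\delta_{ab}+o(1),
\end{equation}
where we used Cauchy's estimate for $\partial_bh_X$. So $c=0$ at $Z_R$, and $f_R=f_X+h_X$ solves \eqref{match}. It is real and $G$-invariant, has the stated limit, and is smooth by Lemma~\ref{lem:Q}(iii).

\emph{Step 4: nondegeneracy.} Suppose that $\cF'(f_R)g=0$. As $\Gamma$ is invertible, we can write $g=\partial_X(f_X+h_X)\zeta+g_1$ with $\Pi g_1=0$. Then
\[
0=\sum_a(c'\zeta)_a\psi_a+\cF'(f_R)g_1 .
\]
Applying $I-\Pi$ gives $\cL g_1=2(I-\Pi)Q(h,g_1)$, so $g_1=0$. Hence $c'\zeta=0$, and $W''\zeta=0$ by \eqref{gradW}. The kernel thus has dimension at most six. By Lemma~\ref{lem:sym}, $\cE f_R$ has a finite symmetry group, so its six infinitesimal motions are independent. They therefore span the kernel.
\end{proof}

\subsection{Configurations with Prescribed Symmetry}\label{ss:config}

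We use Kronecker's theorem in the following form. Given $\mathbf d\in\R^m$, a point $\boldsymbol\theta$ is a limit of $R\mathbf d$ modulo $2\pi$ along some sequence $R\to\infty$ if $\mathbf k\cdot\boldsymbol\theta\in2\pi\mathbb Z$ for all $\mathbf k\in\mathbb Z^m$ with $\mathbf k\cdot\mathbf d=0$. We also use two elementary facts. The edges of a tetrahedron are rigid, and rigidity is preserved when a new point is joined to three old points that are not coplanar with it.

Symmetry can force rational relations between distances, as it does in a regular hexagon. We cannot then make every pair sit at a maximum of the sine. Instead we let pairs in different orbits balance the forces within each orbit.

\begin{lem}\label{lem:config}
Every finite group $G\subset O(3)$ is the symmetry group of a braced configuration.
\end{lem}

\begin{proof}
Choose $b_1,\dots,b_4$ with trivial stabilizers and distinct orbits, such that no point of $Gb_c$ is coplanar with the other three base points. Take small disjoint balls $B_c$ around them, on whose closures these properties persist. In each $B_c$ choose $m$ points, and let $Y$ be the union of the $4m$ orbits. An orbit has \emph{color} $c$ if it meets $B_c$. Denote the chosen points by $w_1,\dots,w_{4m}$.

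For almost every choice no three points of $Y$ are collinear. Indeed, three points of one orbit lie on a sphere, and in any other triple one point can be moved independently of the other two.

For almost every choice, moreover, an integer relation
\begin{equation}\label{relation}
\sum_{s<t}\sum_{g\in G}k_{s,t,g}\,|w_s-gw_t|=\sum_s\sum_{g\in G}k_{s,g}\,|w_s-gw_s|
\end{equation}
forces all $k_{s,t,g}$ to vanish. To see this, note that a relation that holds on a set of positive measure holds on an open set, by analyticity. Differentiating once in $w_s$ and once in $w_t$ leaves $\sum_gk_{s,t,g}\,\partial_w\partial_{w'}|w-gw'|=0$. This identity extends to the connected set $\{w\notin Gw'\}$. For $w'$ with trivial stabilizer, only one term can be unbounded as $w\to gw'$, so $k_{s,t,g}=0$.

Fix such a choice. The distances $|w_s-gw_t|$ are then distinct from each other and from all distances within an orbit. A symmetry of $Y$ must therefore preserve the union of any two orbits, and hence each orbit. After composition with an element of $G$ it fixes $w_1$. It then fixes every point of the other orbits, so it is the identity. Thus $Y$ has symmetry group $G$. By Kronecker's theorem we may take $\theta_{ij}=0$ for pairs within an orbit and prescribe the other $\theta_{ij}$ in any $G$-invariant way.

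It remains to arrange \eqref{balance}. Let $F_i=\sum\hat y_{ij}/d_{ij}$, summed over the other points in the orbit of $y_i$. These forces have zero sum and zero torque on each orbit. Consider one of the $m^4$ subconfigurations $Y'$ made of one orbit of each color. Its pairs of different colors are rigid, by the two facts above. By duality there are numbers $s'_{ij}=s'_{ji}$ on these pairs with
\[
F_i+\sum_js'_{ij}\,\hat y_{ij}=0\qquad\text{for all }y_i\in Y'.
\]
Take the solution of least norm. It is $G$-invariant, and $|s'_{ij}|\le C$, where $C$ depends only on $G$ and the balls $B_c$. Extend $s'$ by zero and put $s=m^{-3}\sum_{Y'}s'$. Each point lies in $m^3$ subconfigurations, and each pair of different colors lies in $m^2$. Hence
\[
F_i+\sum_js_{ij}\,\hat y_{ij}=0\quad\text{for all }i,\qquad |s_{ij}|\le C/m .
\]
For large $m$ we can define $\theta_{ij}\in(0,\pi)$ by $\cos\theta_{ij}=s_{ij}d_{ij}$ for all pairs in different orbits. Then \eqref{balance} holds, and these pairs are rigid by the same two facts.
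\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Y$ from Lemma~\ref{lem:config}, and let $R_k$ be a tail of its sequence. Proposition~\ref{prop:cluster} and Theorem~\ref{thm:match} give branches of $G$-invariant solutions with profiles $V_k=\cE f_{R_k}$. These satisfy \eqref{profile}, since $|\cE f|\le\|f\|_4$. After decreasing $\mu_0$ for each $k$, Lemma~\ref{lem:sym} applies to the $\bv_0$-component of $\alpha^{-1}\bu_\mu$. So the symmetry group is exactly $G$.

If instead $Y$ is as in the last sentence of the theorem, Kronecker's theorem lets us take all $\theta_{ij}=\pi/2$. Then \eqref{balance} is trivial, and the set of all pairs is rigid because $Y$ is not coplanar. Thus $Y$ is braced, and the same argument applies.
\end{proof}

\section{Symmetry Breaking of the Spherical Spot}\label{sec:ico}

We now use Proposition~\ref{prop:red} for the SHE with $\eps$ fixed and small. The bifurcation parameter is $\beta$ from \eqref{beta}, so that increasing $\beta>0$ corresponds to decreasing $\nu$.

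\begin{proof}[Proof of Theorem~\ref{thm:ico}]
By equivariance $\cM_\eps$ maps constants to constants, and $\cM(a)=a^2-\beta a^3$. For $a\in[\frac12,3]$ the implicit function theorem solves $a=\cM_\eps(a)$ for
\[
\beta=\beta_\eps(a)=\frac{a-1}{a^2}+o(1),
\]
with convergence of all derivatives. This function increases from a zero near $a=1$ to a nondegenerate maximum $\frac14+o(1)$ near $a=2$. That arc gives the radial spots, and \eqref{beta} gives $\nu_{\rm f}$.

The derivative $\cM_\eps'(a)$ commutes with $O(3)$, so it acts on harmonics of degree $\ell$ as a scalar $\lambda^\eps_\ell(a)$. On these harmonics $\cC(1,1,\cdot)$ acts as $\frac12\int_0^2P_\ell(1-s^2/2)\dd s=1/(2\ell+1)$. Hence $\lambda_\ell^\eps$ converges, uniformly in $\ell$ and together with its derivative in $a$, to
\[
\lambda_\ell(a)=2aP_\ell(\tfrac12)-\frac{3(a-1)}{2\ell+1}.
\]
Here $\lambda_0=3-a$ reflects the fold, and $\lambda_1=1$ reflects translations.

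By \eqref{Bern}, $P_\ell(\frac12)<\frac14$ for $\ell\ge12$. The Legendre recurrence shows that $P_\ell(\frac12)$ is negative for $\ell=2,3,4,8,9,10$, and that
\[
P_5(\tfrac12)=\tfrac{23}{256},\qquad P_6(\tfrac12)=\tfrac{331}{1024},\qquad P_7(\tfrac12)=\tfrac{457}{2048},\qquad 0<P_{11}(\tfrac12)<\tfrac1{10}.
\]
So $\ell=6$ is the only degree $\ell\ge2$ with $P_\ell(\frac12)\ge\frac14$. For every other $\ell\ge2$, the affine function $\lambda_\ell$ is less than $1$ at $a=\frac12$ and at $a=2$. Since $\lambda_\ell\to0$ as $\ell\to\infty$, these $\lambda^\eps_\ell$ stay uniformly below $1$ along the whole arc. On the other hand,
\[
\lambda_6(a)=\frac3{13}+\frac{2767}{6656}\,a
\]
crosses $1$ transversally at $a_6=5120/2767\in(1,2)$, where $(a_6-1)/a_6^2=2353\cdot2767/5120^2$. Thus $\lambda_6^\eps$ crosses $1$ exactly once, and transversally. By \eqref{beta} this gives $\nu_6$.

An $L^2$ null vector of degree $\ell$ of the linearized SHE lies in $H^4(\R^3)$, so the corresponding vector $\mathbf V$ lies in $\cA^2$. It solves the linearization of \eqref{aux} with $g=\cB'\,\cI\mathbf V$ in place of $f$. Hence $\mathbf V=\bU_\eps'(a)g$ and $g=\cM_\eps'(a)g$, which forces $\lambda_\ell^\eps=1$. This proves the statement about null vectors.

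Finally, let $G$ be $I_h$, $O_h$, or $D_{\infty h}$. Each is a maximal closed subgroup of $O(3)$ that contains $-I$ and fixes a one-dimensional space of harmonics of degree six \cite[Chapter~XIII]{GSS}. It fixes no harmonic of degree one, and $\lambda_0(a_6)\ne1$. On the real $G$-invariant functions in $\cH$, the operator $I-\cM_\eps'(a)$ at the crossing therefore has a one-dimensional kernel. It is Fredholm of index zero, being close to a compact perturbation of the identity. The eigenvalue crosses transversally, so the Crandall--Rabinowitz theorem \cite{CR} gives a curve of nonconstant $G$-invariant fixed points $f$ of $\cM_\eps$.

The solutions $\bU_\eps(f)$ decay exponentially, and they are not radial because $f=\cB(\cI\bU_\eps(f))$. The symmetry group of such a solution is compact, so it fixes a point. Since it contains $-I$, that point is the origin. By maximality the symmetry group is $G$.
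\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

Near a generic Turing point in three dimensions, the localized states of size $\cO(\sqrt\mu)$ in $\cA$ are governed at leading order by equation \eqref{match}, which contains no parameters of the model. Its solutions show that the spherical spot is one of infinitely many branches that leave the trivial state with the same scaling, and that in the SHE every finite symmetry group occurs among them. We close with some questions.

\begin{enumerate}
\item If \eqref{RD} is not variational and $G$ has at most one rotation axis, the obstruction $\psi_\eps$ of \S\ref{ss:persist} need not vanish. We expect the corresponding clusters to drift or rotate slowly.

\item The bifurcation in Theorem~\ref{thm:ico} lies very close to the fold. It would be interesting to know whether the icosahedral branch becomes stable nearby, and whether it snakes as planar hexagon patches do.

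\item Our non-radial solutions of \eqref{match} consist of well-separated spots. We do not know whether it has smooth solutions concentrated near the wavevectors of a crystal or a quasicrystal. If such a solution is nondegenerate, Theorem~\ref{thm:match} would turn it into a branch of localized crystals of the SHE.
\end{enumerate}

\end{document}
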